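\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated moment problems with arbitrary gaps]{The truncated Stieltjes and Hausdorff moment problems with arbitrary gaps in the index set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 44A60, 47A57; Secondary 65D32, 68Q25, 90C22.}
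\keywords{Truncated moment problem, representing measure, monomial curve, Schur polynomial, arithmetic complexity}

\begin{abstract}
We solve the truncated Stieltjes moment problem with an arbitrary set of missing moments by an exact algorithm of polynomial arithmetic complexity. For rational data of degree $D$ and bit length $L$, it decides whether a representing measure exists with $(D+\log L)^{O(1)}$ arithmetic operations and comparisons, singular data included. It also approximates a measure with the fewest possible atoms, at a cost polynomial in the logarithm of the number of correct digits. The same holds on every closed subinterval of $[0,\infty)$. As a corollary we solve the bivariate truncated moment problem on all curves $y^p=x^q$ in the first quadrant. The moments are matched one at a time by solving a nonlinear secular equation. The main tool is a monotonicity property of Schur polynomials, which shows that this equation is well conditioned for all data.
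\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0=a_0<a_1<\cdots<a_n=D$, where $n\geq1$, and put $A=\{a_0,\ldots,a_n\}$. Let $\beta=(\beta_a)_{a\in A}$ be a real sequence and let $K\subseteq\RR$ be closed. A positive Borel measure $\mu$ on $K$ is a $K$-\textbf{representing measure} for $\beta$ if
\[
\beta_a=\int_K t^a\,d\mu(t)\qquad\text{for all }a\in A.
\]
Deciding whether one exists is the \textbf{truncated moment problem (TMP) with gaps}, the gaps being the elements of $\{0,\ldots,D\}\setminus A$. It is named after Hamburger, Stieltjes or Hausdorff according as $K$ is $\RR$, $[0,\infty)$ or a compact interval. Gaps appear as soon as a multivariate TMP on a monomial curve is rewritten in the parameter of the curve, and their number grows with the degree of the curve.

One wants a \textbf{concrete solution}, that is, an exact test which can be carried out efficiently on the data. The following is known.
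\begin{enumerate}
\item Without gaps, positivity and rank conditions on Hankel matrices solve all three problems \cite{CF91,KN77}. They can be checked with polynomially many arithmetic operations.
\item Zalar \cite{Zal21} solved the Hamburger problem for four patterns of one or two gaps. This covers the curves $y=x^3$, treated earlier by Fialkow \cite{Fia11}, and $y^2=x^3$. His conditions involve Schur complements and square roots.
\item With more gaps, the missing moments become the unknowns of linear matrix inequalities; see \cite{Zal24,AS23,NZZ26} for results of this kind on monomial curves. The exact algorithms for such inequalities are polynomial when the number of unknowns is fixed, but exponential in general \cite{PK97}. Exact semidefinite feasibility lies in the counting hierarchy \cite{Mei26}, and no polynomial bound on its arithmetic complexity is known.
\item For intervals $K\subseteq[0,\infty)$, the Markov--Kre\u{\i}n theory characterizes solvability by means of principal representations \cite{KS66,KN77}; see also \cite{dD23}. These are solutions of nonlinear systems. They are computed numerically by continuation \cite{MRW96,Huy22}, without a polynomial bound on the cost.
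\item The dual problem is understood: Sagraloff \cite{Sag14} isolates the real roots of a sparse polynomial with polynomially many arithmetic operations.
\end{enumerate}
Approximate convex optimization does not give an efficient exact test. Its cost is polynomial in the number of digits requested, and the available separation bounds call for exponentially many digits.

In this article we give an exact solution of polynomial arithmetic complexity for \emph{every} set of gaps and every closed interval $K\subseteq[0,\infty)$. If the data are rational numbers of at most $L$ bits, then $(D+\log L)^{O(1)}$ operations decide whether a $K$-representing measure exists (Theorem \ref{main}). As far as we know, this is the first polynomial bound that allows arbitrarily many gaps in arbitrary positions. We also obtain:
\begin{enumerate}
\item A representing measure with the least number of atoms, to accuracy $2^{-2^M}$, with $(D+\log L+M)^{O(1)}$ operations. This includes the generalized Gaussian quadrature rules for the monomials $t^a$, $a\in A$.
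\item A solution of the bivariate TMP of any degree on every curve $y^p=x^q$, $x,y\geq0$ (Corollary \ref{curves}).
\item A solution of the Hamburger problem with arbitrary gaps when the prescribed odd moments vanish (Corollary \ref{hamburger}).
\item Polynomial-time equivalence of the Stieltjes problem with gaps and the problem PosSLP, when the data are given by arithmetic circuits (Corollary \ref{posslp}).
\end{enumerate}
An algorithmic answer is natural here, since the threshold of solvability need not be expressible by radicals (Example \ref{example}). We do \emph{not} solve the general Hamburger problem with gaps; see Remark \ref{limits}.

Like Huybrechs \cite{Huy22}, we pass from one principal representation to the next. We describe the new atoms by the coefficients of a secular equation, as is customary for rank-one eigenvalue problems \cite{Gol73,GE94}. The new point is that, in logarithmic coordinates, the resulting system has a condition number bounded by a polynomial in $D$ alone. The bound holds however close the data are to the boundary of the moment cone, and it comes from an inequality of Khare and Tao \cite{KT21}. A starting point for Newton's method is then found by repeated squaring, in the spirit of Graeffe's iteration.

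\subsection{Reader's guide}
Section \ref{S2} collects the tools:
\begin{itemize}
\item Schur polynomials (Subsection \ref{S21}).
\item Atomic measures and divided differences (Subsection \ref{S22}).
\item The secular equation (Subsection \ref{S23}).
\item The model of computation and a separation bound (Subsection \ref{S24}).
\end{itemize}
Section \ref{S3} is the core of the paper and shows how to match one more moment (Theorem \ref{step}). In Section \ref{S4} we recall the classical solvability criterion (Proposition \ref{criterion}), make it effective (Theorem \ref{main}) and derive the corollaries.

\section{Preliminaries}\label{S2}

We write $A_j=\{a_0,\ldots,a_j\}$. The symbol $\|\cdot\|$ denotes the maximum norm of a vector and the induced norm of a matrix, and $\|\cdot\|_2$ is the spectral norm. Products, quotients, powers and logarithms of vectors are taken entrywise, and $0^0=1$. All constants in $O(\cdot)$ are absolute.

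\subsection{Schur polynomials}\label{S21}
For $B=\{b_0<\cdots<b_k\}\subseteq\{0,\ldots,D\}$ and $x=(x_0,\ldots,x_k)$, the \textbf{Schur polynomial} and its leading monomial are
\[
s_B(x)=\frac{\det(x_i^{b_j})_{i,j=0}^k}{\prod_{i<j}(x_j-x_i)},\qquad \ell_B(x)=\prod_{i=0}^kx_i^{b_i-i}.
\]
We put $s_\emptyset=1$. The following facts are standard \cite[Chapter I]{Mac95}. The polynomial $s_B$ is symmetric, has nonnegative coefficients, and has degree $\sum_i(b_i-i)\leq D^2$. It contains the monomial $\ell_B$, whose exponent vector majorizes all the others, and $s_B(1,\ldots,1)=\prod_{i<j}\frac{b_j-b_i}{j-i}$. Hence
\begin{equation}\label{lead}
\ell_B(x)\leq s_B(x)\leq D^{D^2}\ell_B(x)\qquad\text{for }0\leq x_0\leq\cdots\leq x_k.
\end{equation}
In particular, for $x\geq0$ we have $s_B(x)>0$ if no $x_i$ vanishes, and also if $b_0=0$ and only one $x_i$ vanishes. The Jacobi--Trudi formula reads
\begin{equation}\label{JT}
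s_B(x)=\det(h_{b_j-i})_{i,j=0}^k,\qquad\text{where}\quad \sum_\nu h_\nu z^\nu=\prod_i(1-x_iz)^{-1}.
\end{equation}
For a list $y=(y_1,\ldots,y_k)$, in which repetitions are allowed, let
\[
f_{B,y}(t):=s_B(y,t)\prod_{i=1}^k(t-y_i).
\]
Expanding the determinant along its last row shows that $f_{B,y}$ is a linear combination of the $t^b$, $b\in B$, in which $t^{b_k}$ has the coefficient $s_{B\setminus\{b_k\}}(y)$.

The next lemma is due to Khare and Tao, who derived it from \cite{LPP07}. We include a short proof.

\begin{lemma}[\cite{KT21}]\label{monotone}
Let $B'=\{b'_0<\cdots<b'_k\}$ satisfy $b_i\leq b_i'$ for all $i$. Then $s_{B'}/s_B$ is nondecreasing in each variable on $(0,\infty)^{k+1}$.
\end{lemma}

\begin{proof}
Raising the exponents one at a time, from the largest down, we may assume that $B$ and $B'$ differ in exactly one position. Sylvester's determinant identity then gives
\[
s_{B'}(y,t')s_B(y,t)-s_B(y,t')s_{B'}(y,t)=(t'-t)\,s_{B\cap B'}(y)\,s_{B\cup B'}(y,t,t'),
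\]
and the right side is nonnegative for $t'\geq t$.
\end{proof}

\subsection{Atomic measures and divided differences}\label{S22}
Fix $\alpha\geq0$. A positive measure on $[\alpha,\infty)$ is of \textbf{type $j$} if it consists of exactly $\lfloor j/2\rfloor+1$ atoms, and $\alpha$ is an atom precisely when $j$ is even. The densities and the atoms other than $\alpha$ identify the measures of type $j$ with an open subset of $\RR^{j+1}$.

\begin{lemma}\label{unique}
Let $0\leq j\leq n$.
\begin{enumerate}
\item\label{u1} A signed measure supported on at most $j+1$ points of $[\alpha,\infty)$ is zero if it annihilates $t^a$ for all $a\in A_j$.
\item\label{u2} If $\mu$ is of type $j$, then no other measure of type $j$, and no measure on $[\alpha,\infty)$ with fewer atoms, has the same moments of orders $a\in A_j$.
\item\label{u3} The map $\mu\mapsto(\int t^ad\mu)_{a\in A_j}$ is a homeomorphism from the measures of type $j$ onto an open subset of $\RR^{j+1}$.
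\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{u1} holds since $s_{A_j}$ is positive at $j+1$ distinct nonnegative points. In \eqref{u2}, the two supports together have at most $j+1$ points. Part \eqref{u3} follows from \eqref{u2} and invariance of domain.
\end{proof}

For $1\leq m\leq n$ and $X=(x_0<\cdots<x_m)$ with $x_0\geq0$, define
\begin{equation}\label{rho}
\rho_X(x_i):=\frac{s_{A_{m-1}}(X\setminus x_i)}{s_{A_m}(X)\prod_{k\neq i}|x_i-x_k|}>0.
\end{equation}
Let $f$ be a linear combination of the $t^a$, $a\in A_m$, and let $[f]$ be its coefficient of $t^{a_m}$. Replacing the last column of $(x_i^{a_j})_{i,j=0}^m$ by the values of $f$ and expanding along it gives
\begin{equation}\label{divided}
\sum_{i=0}^m(-1)^{m-i}\rho_X(x_i)f(x_i)=[f].
\end{equation}

\subsection{The secular equation}\label{S23}
Let $0\leq u_1<\cdots<u_r$ and $u_{r+1}:=\infty$. For $\gamma\in\CC^r$ put
\[
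P(t):=\prod_{i=1}^r(t-u_i),\qquad Q_\gamma(t):=P(t)\Big(1-\sum_{i=1}^r\frac{\gamma_i}{t-u_i}\Big).
\]
Suppose $\gamma\in(0,\infty)^r$. Then $Q_\gamma/P$ is increasing and changes sign on each interval $(u_l,u_{l+1})$. So the zeros $t_1,\ldots,t_r$ of $Q_\gamma$ are smooth functions of $\gamma$ with
\begin{equation}\label{interlace}
u_1<t_1<u_2<\cdots<u_r<t_r,
\end{equation}
and $t_r\leq u_r+\sum_i\gamma_i$. Conversely, by partial fractions, every tuple satisfying \eqref{interlace} arises from exactly one $\gamma\in(0,\infty)^r$, namely
\begin{equation}\label{gamma}
\gamma_i=\frac{\prod_l|t_l-u_i|}{|P'(u_i)|}.
\end{equation}

\begin{lemma}\label{secular}
Let $\gamma\in(0,\infty)^r$.
\begin{enumerate}
\item\label{s1} Put
\[
\theta_l:=\frac{\max_{i\leq l}\gamma_i}{\max\big(\{1\}\cup\{\gamma_i/u_i\colon i>l\}\big)},\qquad
\widehat t_l:=\min\{u_{l+1},\max\{u_l,\theta_l\}\}.
\]
Then $\widehat t_l/(2r)\leq t_l\leq 2r\,\widehat t_l$.
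\item\label{s2} If $z\in\CC^r$ and $\|z\|\leq\eta\leq\frac1{100}$, then the zeros of $Q_{\gamma(1+z)}$ can be written as $t_l\exp(\xi_l)$, $l=1,\ldots,r$, with $|\xi_l|\leq12r\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{s1} we use the equation
\[
\sum_{i\leq l}\frac{\gamma_i}{t_l-u_i}=1+\sum_{i>l}\frac{\gamma_i}{u_i-t_l},
\]
all of whose terms are positive. If $t_l\geq2u_l$, it gives $t_l\leq2r\theta_l$. If $t_l\leq u_{l+1}/2$, it gives $t_l\geq\theta_l/(2r)$. Thus
\[
\min\{u_{l+1},\theta_l\}/(2r)\leq t_l\leq2r\max\{u_l,\theta_l\},
\]
and \eqref{s1} follows from $u_l<t_l<u_{l+1}$.

For \eqref{s2} let $H_0=\diag(u_i)$, $v=(\sqrt{\gamma_i})_i$ and $H=H_0+vv^T$. The characteristic polynomial of $H$ is $Q_\gamma$, so $H\succ0$. Let $W=\diag((1+z_i)^{-1})$. Then $\|W-I\|_2\leq2\eta$ and
\[
\det\big((tI-H_0)W-vv^T\big)=\det W\cdot Q_{\gamma(1+z)}(t).
\]
If $\zeta$ is a zero of $Q_{\gamma(1+z)}$, the matrix $(\zeta I-H)+Y$ is therefore singular, where $Y=(\zeta I-H_0)(W-I)$. Put $R=(H+|\zeta|I)^{-1/2}$. The matrix $Y$ is diagonal with $|Y_{ii}|\leq2\eta(u_i+|\zeta|)$, and $H_0\preceq H$. Hence
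\[
\|RYR\|_2\leq2\eta\,\|(H_0+|\zeta|I)^{1/2}R\|_2^2\leq2\eta.
\]
The matrix $R(\zeta I-H)R$ is normal with eigenvalues $(\zeta-t_l)/(t_l+|\zeta|)$, so one of these has modulus at most $2\eta$. For that $l$ we get $|\zeta/t_l-1|\leq5\eta$, and so $|\log\zeta-\log t_l|\leq6\eta$.

Now replace $z$ by $\tau z$ and follow the zeros continuously for $0\leq\tau\leq1$. Their logarithms stay in a union of $r$ discs of radius $6\eta$. Each connected component of this union has diameter at most $12r\eta$.
\end{proof}

\subsection{The model of computation and a separation bound}\label{S24}
An \textbf{operation} is an exact addition, subtraction, multiplication, division or comparison of two rational numbers. A real number $x$ is \textbf{$E$-bounded} if $x=0$ or $2^{-2^E}\leq|x|\leq2^{2^E}$. For an $E$-bounded rational $x>0$, repeated squaring and binary search find the binary digits of $\lfloor\log_2x\rfloor$ with $(E+2)^{O(1)}$ operations.

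\begin{lemma}\label{QE}
Let $S\subseteq\RR$ be defined by a prenex formula with at most two blocks of quantifiers and $N\geq1$ quantified variables. Suppose that its polynomials have degree at most $\Delta\geq2$ and integer coefficients of at most $\Lambda$ bits. Then every nonzero boundary point $x$ of $S$ satisfies $\big|\log_2|x|\big|\leq\Lambda\Delta^{O(N^2)}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 14.16]{BPR06}, $S$ has a quantifier-free description by integer polynomials whose coefficients have $\Lambda\Delta^{O(N^2)}$ bits. A boundary point is a root of a nonzero one among them, and Cauchy's root bounds apply.
\end{proof}

\section{Matching one more moment}\label{S3}

In this section we pass from a measure of type $m-1$ to a measure of type $m$. The moments of orders $a_0,\ldots,a_{m-1}$ are kept, and the moment of order $a_m$ is increased by a prescribed amount.

\begin{theorem}\label{step}
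Let $1\leq m\leq n$, let $\mu=\sum_{i=1}^r\omega_i\delta_{u_i}$ be a measure of type $m-1$ on $[\alpha,\infty)$, and let $d>0$. Put
\[
b_k:=\int t^{a_k}d\mu\quad(0\leq k<m),\qquad b_m:=d+\int t^{a_m}d\mu.
\]
\begin{enumerate}
\item\label{step1} There is a measure of type $m$ whose moment of order $a_k$ is $b_k$ for $0\leq k\leq m$.
\item\label{step2} Let $E,M\in\NN$. Suppose that the numbers $\alpha$, $d$, $\omega_i$, $u_i$, $u_i-\alpha$ and $u_i-u_j$ are rational and $E$-bounded. Then $(D+E+M)^{O(1)}$ operations produce a measure $\mu'$ of type $m$, with rational atoms and densities, such that
\[
\Big|\int t^{a_k}d\mu'-b_k\Big|\leq2^{-2^M}b_k\qquad\text{for }0\leq k\leq m.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $r=\lceil m/2\rceil\leq D$. Let $e=0$ if $m$ is odd and $e=1$ if $m$ is even. Call a pair $(\alpha,U)$, with $\alpha\geq0$ and $U=(u_1<\cdots<u_r)$, \textbf{admissible} if $u_1=\alpha$ in the case $e=0$, and $u_1>\alpha$ in the case $e=1$. The atoms of $\mu$ give such a pair.

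For $\gamma\in(0,\infty)^r$ let $t_1,\ldots,t_r$ be the zeros of $Q_\gamma$. Let $X$ be the increasing list of the points of $\{\alpha,u_1,t_1,\ldots,u_r,t_r\}$. It has $2r+e=m+1$ entries, and by \eqref{interlace} the identity \eqref{divided} becomes
\begin{equation}\label{balance}
\sum_{x\in X\setminus U}\rho_X(x)f(x)=\sum_{i=1}^r\rho_X(u_i)f(u_i)+[f].
\end{equation}
By \eqref{rho} and \eqref{gamma},
\begin{equation}\label{G}
\rho_X(u_i)=\frac1{\kappa_i\,G_i(\gamma)},\quad\text{where}\quad
\kappa_i:=(u_i-\alpha)^eP'(u_i)^2,\quad
G_i(\gamma):=\gamma_i\,\frac{s_{A_m}(X)}{s_{A_{m-1}}(X\setminus u_i)}.
\end{equation}
Put
\[
c_i:=\frac d{\kappa_i\omega_i},\qquad \mu_\gamma:=d\sum_{x\in X\setminus U}\rho_X(x)\delta_x.
\]
The measure $\mu_\gamma$ is of type $m$, and \eqref{balance} says that
\begin{equation}\label{backward}
\int f\,d\mu_\gamma=\sum_{i=1}^r\frac{c_i}{G_i(\gamma)}\,\omega_if(u_i)+d\,[f].
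\end{equation}
So we have to solve $G(\gamma)=c$.

The Schur polynomials in \eqref{G} are symmetric in $t_1,\ldots,t_r$, hence they are polynomials in $\gamma$. By \eqref{JT} they can be evaluated from the coefficients of $Q_\gamma$, without finding its zeros. Therefore $G(\gamma)$ and the matrix
\[
J(\gamma):=\Big(\frac{\partial\log G_i}{\partial\log\gamma_k}\Big)_{i,k=1}^r
\]
can be computed with $(2D)^{O(1)}$ operations. Claims 1--3 hold for every admissible pair and all $\gamma,c\in(0,\infty)^r$.

\medskip
\noindent\textbf{Claim 1.} $J(\gamma)$ is invertible and $\|J(\gamma)^{-1}\|\leq5D^2$.
\medskip

Let $\gamma$ move along a smooth curve. A dot denotes the derivative at time $0$, and $\varepsilon:=\|\dot G/G\|$. We must show that $\|\dot\gamma/\gamma\|\leq5D^2\varepsilon$. The main step is the estimate
\begin{equation}\label{two}
|\dot t_l/t_l|\leq2\varepsilon\qquad\text{for }l=1,\ldots,r.
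\end{equation}

Fix $l$. Let the list $y$ contain the value at time $0$ of each $t_k$, $k\neq l$, twice. If $e=1$ and $\alpha>0$, let it also contain $\alpha$ once. Put $B=A_m\setminus\{0\}$ if $e=1$ and $\alpha=0$, and $B=A_m$ otherwise. In all cases $y$ has $|B|-2$ entries, and they are positive. Define
\[
B_0:=B\setminus\{\max B\},\qquad B_1:=B\setminus\{\min B\},\qquad f_\nu:=f_{B_\nu,y}\quad(\nu=0,1).
\]
The polynomials $f_\nu$ do not depend on time. They are nonnegative on $[\alpha,\infty)$, satisfy $[f_\nu]\geq0$, and vanish at $\alpha$ if $e=1$. At time $0$ they have a double zero at each $t_k$, $k\neq l$, and are positive at $t_l$.

Insert $f_\nu$ into \eqref{balance}. On the left, only the term $w_\nu:=\rho_X(t_l)f_\nu(t_l)$ contributes to the value or to the derivative at time $0$. On the right only the numbers $\rho_X(u_i)$ move, and by \eqref{G} their logarithmic derivatives are $-\dot G_i/G_i$. Hence
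\[
|\dot w_\nu|\leq\varepsilon\sum_i\rho_X(u_i)f_\nu(u_i)\leq\varepsilon w_\nu.
\]
We have $w_1/w_0=g(t_l)$, where $g(t):=s_{B_1}(y,t)/s_{B_0}(y,t)$. It follows that
\[
\Big|\frac{t_l\,g'(t_l)}{g(t_l)}\Big|\cdot\Big|\frac{\dot t_l}{t_l}\Big|\leq2\varepsilon.
\]
Let $B_0+1$ be the set $B_0$ shifted by one. It is elementwise at most $B_1$, and
\[
\frac{g(t)}t=\Big(\prod_iy_i\Big)\frac{s_{B_1}(y,t)}{s_{B_0+1}(y,t)}.
\]
By Lemma \ref{monotone} this function is nondecreasing, so $tg'(t)/g(t)\geq1$. This proves \eqref{two}.

Both Schur polynomials in \eqref{G} are polynomials in $t_1,\ldots,t_r$ with nonnegative coefficients and degree at most $D^2$. By \eqref{two}, their logarithmic derivatives have modulus at most $2D^2\varepsilon$. Thus $|\dot\gamma_i/\gamma_i|\leq(1+4D^2)\varepsilon$, which proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} Let $C:=5\cdot10^5D^{10}$ and $\eta:=1/(10C)$. If $v\in\RR^r$, $\|v\|\leq\eta$ and $z=J(\gamma)^{-1}v$, then
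\[
\Big\|\frac{G(\gamma(1+z))}{G(\gamma)}-1-v\Big\|\leq C\|v\|^2.
\]

Put $\eta_0=1/(100D^3)$, and consider $\varphi(z):=G(\gamma(1+z))/G(\gamma)$ for complex $z$ with $\|z\|\leq\eta_0$. By Lemma \ref{secular}\eqref{s2}, passing from $\gamma$ to $\gamma(1+z)$ multiplies each monomial of degree at most $D^2$ in the $t_l$ by a number $\exp(\xi)$ with $|\xi|\leq0.12$. The coefficients of the Schur polynomials in \eqref{G} are nonnegative, so each of them is multiplied by a number within $0.13$ of $1$. Hence $\varphi$ is holomorphic on this polydisc and $\|\varphi-1\|\leq1$.

Since $\varphi'(0)=J(\gamma)$, Cauchy's estimates on complex lines through $0$ give
\[
\|\varphi(z)-1-J(\gamma)z\|\leq2(\|z\|/\eta_0)^2\qquad\text{for }\|z\|\leq\eta_0/2.
\]
For $z=J(\gamma)^{-1}v$, Claim 1 gives $\|z\|/\eta_0\leq500D^5\|v\|\leq\frac12$. This proves Claim 2.

\medskip
We define a \textbf{damped Newton step} as follows. Compute $q=c/G(\gamma)$, let $v_i$ be the point of $[-\eta,\eta]$ closest to $q_i-1$, and replace $\gamma$ by $\gamma(1+J(\gamma)^{-1}v)$.

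\medskip
\noindent\textbf{Claim 3.} Suppose that initially $\|\log q\|\leq h$. For every integer $k\geq0$ we have $\|q-1\|\leq2^{-2^k}$ after $\lceil2h/\eta\rceil+k$ steps. The vectors $\log\gamma$ converge, and the total length of their steps is $O(D^2(1+h))$.
\medskip

By Claim 2, a step divides $q_i$ by $1+v_i+\vartheta_i$, where $|\vartheta_i|\leq C\|v\|^2\leq\eta/10$. A coordinate $q_i$ in $[1-\eta,1+\eta]$ therefore stays there. A coordinate outside this interval does not jump over it, and its logarithm moves towards it by at least $\eta/2$. So $\|q-1\|\leq\eta$ after $\lceil2h/\eta\rceil$ steps.

From then on $v=q-1$, and the new value of $\|q-1\|$ is at most $2C\|q-1\|^2$. Since $2C\eta=\frac15$, after $k$ further steps we have $2C\|q-1\|\leq5^{-2^k}$. Finally, each step changes $\log\gamma$ by at most $10D^2\|v\|$, by Claim 1. Summing these bounds proves Claim 3.

\medskip
The limit in Claim 3 solves $G(\gamma)=c$, so \eqref{backward} proves part \eqref{step1}. From now on we assume the hypotheses of part \eqref{step2}. After increasing $E$ by $O(\log 2D)$, the $c_i$ are $E$-bounded too. Claim 3 alone is not enough, since $h$ may be exponential in $E$.

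\medskip
\noindent\textbf{Claim 4.} With $(D+E)^{O(1)}$ operations one can find $\gamma$ such that $\|\log(c/G(\gamma))\|\leq1$ and $\|\log\gamma\|=O(2^ED^5)$.
\medskip

Let $\widehat X$ be the list $X$ with each $t_l$ replaced by the number $\widehat t_l$ from Lemma \ref{secular}\eqref{s1}, and put
\[
\widehat G_i(U,\gamma):=\gamma_i\,\frac{\ell_{A_m}(\widehat X)}{\ell_{A_{m-1}}(\widehat X\setminus u_i)}.
\]
Since $a_0=0$, the first entry of each list has exponent $0$. So $\widehat G_i$ is positive and depends only on $U$ and $\gamma$. It has three properties.
\begin{itemize}
\item[(a)] $\|\log G-\log\widehat G\|=O(D^3)$ for every admissible pair and every $\gamma$. This follows from \eqref{lead} and Lemma \ref{secular}\eqref{s1}.
\item[(b)] $\widehat G(U^2,\gamma^2)=\widehat G(U,\gamma)^2$, because $\widehat G$ is built from products, quotients, maxima and minima.
\item[(c)] If the $u_i$ are multiplied by factors in $[2^{-p},2^p]$ and remain increasing, then $\log\widehat G$ changes by $O(pD^2)$. Indeed, each $\widehat t_l$ is multiplied by such a factor as well.
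\end{itemize}

For $x>0$ and $1\leq k\leq E$, let $x^{[k]}:=2^{\lfloor2^{-k}\log_2x\rfloor}$, and let $0^{[k]}:=0$. The \textbf{problem of level $k$} has the data
\[
\alpha^{(k)}:=\alpha^{[k]},\qquad u_i^{(k)}:=2^{i-1+e}u_i^{[k]},\qquad c_i^{(k)}:=c_i^{[k]}.
\]
The problem of level $0$ is the original one. All these pairs are admissible, and all data can be computed with $(D+E)^{O(1)}$ operations. Let $G^{(k)}$ be the map \eqref{G} of level $k$.

The nonzero data of level $E$ are within a factor $2^{O(D)}$ of $1$. By (a), the vector $\gamma=(1,\ldots,1)$ satisfies $\|\log(c^{(E)}/G^{(E)}(\gamma))\|=O(D^3)$. By Claim 3, polynomially many steps reduce this norm to at most $1$.

Now suppose that $k\geq1$ and $\|\log(c^{(k)}/G^{(k)}(\gamma))\|\leq1$. The data of level $k-1$ are within a factor $2^{O(D)}$ of the squares of the data of level $k$. By (a), (b) and (c),
\[
\big\|\log\big(c^{(k-1)}/G^{(k-1)}(\gamma^2)\big)\big\|=O(D^3).
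\]
Starting from $\gamma^2$, Claim 3 again reduces this norm to at most $1$. After $E$ such rounds we reach level $0$. Each round doubles $\log\gamma$ and then changes it by $O(D^5)$. This proves Claim 4.

\medskip
Let $N=M+O(\log 2D)$, with a sufficiently large constant. Claims 3 and 4 give a rational $\gamma$ with
\begin{equation}\label{approx}
\|c/G(\gamma)-1\|\leq2^{-2^N},\qquad\|\log\gamma\|=O(2^ED^5).
\end{equation}
It remains to replace the zeros of $Q_\gamma$ by rational numbers. Let $\Delta_l:=\min_i|t_l-u_i|$.

\medskip
\noindent\textbf{Claim 5.} With $(D+E+N)^{O(1)}$ operations one can find rational numbers $\widetilde t_l$ with $|\widetilde t_l-t_l|\leq2^{-2^N}\Delta_l$.
\medskip

From \eqref{gamma}, \eqref{approx} and $t_r\leq u_r+\sum_i\gamma_i$ we get $|\log\Delta_l|=O(2^ED^6)$. The sign of $Q_\gamma/P$ lets us compare $t_l$ with any rational point of $(u_l,u_{l+1})$. We first determine the endpoint nearest to $t_l$, and then $\lfloor\log_2\Delta_l\rfloor$ by binary search. After $O(\log 2D)$ bisections we have a point $t$ whose error $x:=t-t_l$ satisfies $|x|\leq\Delta_l/(10D)$.

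The other zeros of $Q_\gamma$ lie outside $(u_l,u_{l+1})$. So the sum $S:=\sum_{k\neq l}(t-t_k)^{-1}$ satisfies $|S|\leq2D/\Delta_l$. A Newton step for $Q_\gamma$ replaces $x$ by $x^2S/(1+xS)$, whose modulus is at most $3Dx^2/\Delta_l$. After $N$ steps we therefore have $3D|x|/\Delta_l\leq0.3^{2^N}$. This proves Claim 5.

\medskip
The $\widetilde t_l$ satisfy \eqref{interlace}. As in \cite{GE94}, we regard them as the exact zeros of $Q_{\widetilde\gamma}$, where $\widetilde\gamma$ is given by \eqref{gamma}. Since $\Delta_l\leq t_l$, all the numbers $t_l$ and $|t_l-u_i|$ have changed by a relative error of at most $2^{-2^N}$. By \eqref{gamma}, \eqref{G} and \eqref{approx},
\[
\|c/G(\widetilde\gamma)-1\|=O(D^22^{-2^N}),
\]
which is at most $2^{-2^M}$ by the choice of $N$. The measure $\mu':=\mu_{\widetilde\gamma}$ has rational atoms, and its densities are computed from \eqref{rho}. For $f=t^{a_k}$ all terms in \eqref{backward} are nonnegative, and this gives the estimate in part \eqref{step2}.
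\end{proof}

\section{Truncated moment problems with arbitrary gaps}\label{S4}

In this section we iterate Theorem \ref{step} to solve the problem on intervals, and then apply the solution to curves.

\subsection{The Stieltjes and Hausdorff problems}
Let $0\leq\alpha<\alpha'\leq\infty$ and $K=[\alpha,\alpha']\cap\RR$. We assume $\beta_0>0$, since otherwise only $\beta=0$ has a representing measure.

Put $\mu_0:=\beta_0\delta_\alpha$. Suppose that $j<n$ and that $\mu_j$ is a measure of type $j$ with the moments $\beta_a$, $a\in A_j$. Let
\[
d_{j+1}:=\beta_{a_{j+1}}-\int t^{a_{j+1}}d\mu_j.
\]
If $d_{j+1}>0$, then Theorem \ref{step}\eqref{step1} and Lemma \ref{unique} give a unique measure $\mu_{j+1}$ of type $j+1$ with the moments $\beta_a$, $a\in A_{j+1}$. Otherwise we stop. Let $j_*$ be the last index for which $\mu_j$ is defined. Thus $j_*=n$ or $d_{j_*+1}\leq0$.

The $\mu_j$ are the lower principal representations, and the following criterion belongs to the classical theory \cite{KS66,KN77}. We prove it for completeness.

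\begin{proposition}\label{criterion}
The following statements are equivalent:
\begin{enumerate}
\item\label{c1} $\beta$ has a $K$-representing measure.
\item\label{c2} $\int t^{a}d\mu_{j_*}=\beta_a$ for all $a\in A$, and all atoms of $\mu_{j_*}$ are at most $\alpha'$.
\end{enumerate}
Moreover, in this case no $K$-representing measure has fewer atoms than $\mu_{j_*}$.
\end{proposition}

\begin{proof}
The implication $\eqref{c2}\Rightarrow\eqref{c1}$ is clear, and the last statement follows from Lemma \ref{unique}\eqref{u2}. Let $\mu$ be a $K$-representing measure and write $j=j_*$. There are two cases.

\medskip
\noindent\textbf{Case 1:} $j<n$. Let $y$ list the atoms of $\mu_j$, each twice, except that $\alpha$ is listed once if it is an atom. Then $y$ has $j+1$ entries. The polynomial $f=f_{A_{j+1},y}$ is nonnegative on $[\alpha,\infty)$ and vanishes there exactly at the atoms of $\mu_j$. Therefore
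\[
0\leq\int f\,d\mu=\int f\,d(\mu-\mu_j)=s_{A_j}(y)\,d_{j+1}\leq0.
\]
So $\mu$ is supported on the atoms of $\mu_j$, and $\mu=\mu_j$ by Lemma \ref{unique}\eqref{u1}.

\medskip
\noindent\textbf{Case 2:} $j=n$. The measure $\mu_n$ has the right moments. Suppose that its largest atom $x$ exceeds $\alpha'$. Form $y$ as in Case 1, but replace the two copies of $x$ by one copy of $\alpha'$. Then $f=f_{A_n,y}$ is nonpositive on $K$, positive at $x$, and zero at the other atoms of $\mu_n$. This gives $\int f\,d\mu\leq0<\int f\,d\mu_n$, a contradiction.
\end{proof}

The following theorem is our main result.

\begin{theorem}\label{main}
There is an algorithm with the following properties. Its input consists of $A$, $\beta$, $K$ and $M\in\NN$. The $\beta_a$ and the finite endpoints of $K$ are fractions whose numerators and denominators have at most $L$ bits, where $L\geq2$.
\begin{enumerate}
\item With $(D+\log L)^{O(1)}$ operations it decides whether $\beta$ has a $K$-representing measure, and if so, it finds the least possible number of atoms.
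\item If a measure exists, then with $(D+\log L+M)^{O(1)}$ operations it computes the atoms and densities of the minimal measure $\mu_{j_*}$ with error at most $2^{-2^M}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j\leq j_*$. By Lemma \ref{unique}\eqref{u3}, for all $\beta'$ near $\beta$ there is a unique measure $\mu_j(\beta')$ of type $j$ with the moments $\beta'_a$, $a\in A_j$, and it depends continuously on $\beta'$. The \textbf{test quantities} of level $j$ at $\beta'$ are:
\begin{itemize}
\item the densities and the atoms of $\mu_j(\beta')$, and the finite endpoints of $K$;
\item the differences of any two of these atoms and endpoints;
\item the residuals $\beta'_a-\int t^ad\mu_j(\beta')$ for $a\in A$.
\end{itemize}
Their signs at $\beta$ show whether $j=j_*$. If $j=j_*$, they also show whether Proposition \ref{criterion}\eqref{c2} holds.

\medskip
\noindent\textbf{Claim 1.} There is $E=(D+\log L)^{O(1)}$ such that all test quantities at $\beta$ are $E$-bounded.
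\medskip

Each test quantity is the only solution of an existential formula whose variables are the atoms and densities of $\mu_j$. This formula has $O(D)$ variables, degree $O(D)$, and coefficients of $O(DL)$ bits. Claim 1 follows from Lemma \ref{QE}.

\medskip
We may assume that $M\geq E+2$. For the decision alone we take $M=E+2$.

\medskip
\noindent\textbf{Claim 2.} There is $M'=(D+\log L+M)^{O(1)}$ with the following property. If $j\leq j_*$ and $\|\beta'-\beta\|\leq2^{-2^{M'}}$, then $\mu_j(\beta')$ exists, and each test quantity of level $j$ at $\beta'$ is within $2^{-2^M}$ of its value at $\beta$.
\medskip

Fix $j$. Let $S$ be the set of all $x>0$ such that the conclusion holds whenever $\|\beta'-\beta\|\leq x$. By continuity, $S$ is a nonempty interval with left endpoint $0$. It is bounded, since the conclusion forces $\beta'_0>0$.

The set $S$ is defined by a formula with two blocks of quantifiers. The universal block is $\beta'$. The existential block consists of the atoms and densities of $\mu_j(\beta)$ and $\mu_j(\beta')$, and of numbers $\varepsilon_0,\ldots,\varepsilon_M$ with $2\varepsilon_0=1$ and $\varepsilon_{i+1}=\varepsilon_i^2$, so that $\varepsilon_M=2^{-2^M}$. There are $O(D+M)$ variables, and the degrees and coefficients are as in Claim 1. Lemma \ref{QE}, applied to $\sup S$, proves Claim 2.

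\medskip
The numbers $E$ and $M'$ can be taken to be fixed polynomials in $D$, $\log L$ and $M$. A suitable value of $\log L$ is found by repeated squaring, so the algorithm knows them. Choose $N=(D+\log L+M)^{O(1)}$ so that $\tau:=2^{-2^N}$ satisfies
\[
2^L\big((1+\tau)^n-1\big)\leq2^{-2^{M'}}.
\]
Starting with $\widetilde\mu_0=\mu_0$, the algorithm constructs rational measures $\widetilde\mu_j$ of type $j$, for $j\leq j_*$, such that
\begin{equation}\label{invariant}
\Big|\int t^ad\widetilde\mu_j-\beta_a\Big|\leq\big((1+\tau)^j-1\big)\beta_a\qquad\text{for }a\in A_j.
\end{equation}

Suppose that $\widetilde\mu_j$ has been found. Let $\beta'_a=\int t^ad\widetilde\mu_j$ for $a\in A_j$, and $\beta'_a=\beta_a$ for the other $a\in A$. Then $\widetilde\mu_j=\mu_j(\beta')$, so the test quantities of level $j$ at $\beta'$ can be computed exactly. By \eqref{invariant} and Claim 2, they differ from those at $\beta$ by at most
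\[
2^{-2^M}<\tfrac13\,2^{-2^E}.
\]
By Claim 1, comparing them with $\pm\frac12 2^{-2^E}$ shows whether each test quantity at $\beta$ is positive, negative or zero. In particular, we learn whether $j=j_*$.
\begin{itemize}
\item If $j=j_*$, we answer according to Proposition \ref{criterion}. If the answer is positive, we return $\lfloor j/2\rfloor+1$ and $\widetilde\mu_j$. Its atoms and densities have the required accuracy.
\item If $j<j_*$, then $d:=\beta_{a_{j+1}}-\int t^{a_{j+1}}d\widetilde\mu_j$ is positive. Each number listed in Theorem \ref{step}\eqref{step2} is a test quantity at $\beta'$, and it vanishes exactly when its counterpart at $\beta$ does, because $\widetilde\mu_j$ and $\mu_j$ have the same type. So these numbers are $(E+2)$-bounded. We apply that theorem to $\widetilde\mu_j$ and $d$ with accuracy $\tau$. The result is a measure $\widetilde\mu_{j+1}$ that satisfies \eqref{invariant}.
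\end{itemize}
There are at most $D+1$ rounds. All of them use the same $E$ and $N$, and each takes $(D+E+N)^{O(1)}$ operations.
\end{proof}

\begin{example}\label{example}
Let $K=[0,\infty)$, $A=\{0,1,2,7,8\}$ and $(\beta_0,\beta_1,\beta_2,\beta_7)=(1,1,2,65)$. Then
\[
\mu_1=\delta_1,\qquad\mu_2=\tfrac12\delta_0+\tfrac12\delta_2,\qquad d_3=1.
\]
The two atoms of $\mu_3$ are the roots of $t^2-pt+p-2$ for some $p$. Its moments $m_k$ therefore satisfy $m_{k+1}=pm_k-(p-2)m_{k-1}$, and $m_7=65$ becomes
\[
p^5-3p^4+9p^3-6p^2+12p-57=0.
\]
By Proposition \ref{criterion}, a representing measure exists if and only if
\[
\beta_8\geq m_8=p^4-p^3+6p^2+69p-41.
\]
The quintic is irreducible by Eisenstein's criterion at $3$. Modulo $2$ it equals $(p+1)^2(p^3+p^2+1)$, so it has an irreducible cubic factor over $\QQ_2$. The order of its Galois group is thus divisible by $15$, and the group is alternating or symmetric. Since $m_8$ generates $\QQ(p)$, the least admissible value of $\beta_8$ cannot be expressed by radicals.
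\end{example}

\subsection{Monomial curves and other consequences}

\begin{corollary}\label{curves}
Let $k,p,q$ be positive integers, and let $\beta=(\beta_{i,j})_{i+j\leq2k}$ be a bivariate sequence of rational numbers of at most $L$ bits. With $(k+p+q+\log L)^{O(1)}$ operations one can decide whether $\beta$ has a representing measure supported on
\[
\{(x,y)\in\RR^2\colon y^p=x^q,\ x\geq0,\ y\geq0\},
\]
and find the least possible number of atoms.
\end{corollary}

\begin{proof}
We use the substitution from \cite{Zal21}. The map $t\mapsto(t^p,t^q)$ is a homeomorphism from $[0,\infty)$ onto the curve, and it turns $x^iy^j$ into $t^{pi+qj}$. So a measure can exist only if $\beta_{i,j}$ depends only on $pi+qj$. In that case the representing measures correspond to those of a univariate sequence with index set $\{pi+qj\colon i+j\leq2k\}$. Apply Theorem \ref{main} with $D=2k\max\{p,q\}$.
\end{proof}

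The same proof applies to the curves $\{(t^{p_1},\ldots,t^{p_d})\colon t\geq0\}$ in any number of variables.

\begin{corollary}\label{hamburger}
Let $\beta$ be as in Theorem \ref{main}, and suppose that $\beta_a=0$ for all odd $a\in A$. Then the existence of an $\RR$-representing measure can be decided with $(D+\log L)^{O(1)}$ operations.
\end{corollary}

\begin{proof}
The image of an $\RR$-representing measure under $t\mapsto|t|$ has the prescribed even moments. Conversely, the symmetrization of a measure on $[0,\infty)$ with these even moments represents $\beta$. Apply Theorem \ref{main} to the even elements of $A$.
\end{proof}

The problem \textbf{PosSLP} asks whether an integer, given by a circuit with the gates $+,-,\times$ and the input $1$, is positive. It was introduced in \cite{ABKM09}, and it reduces to exact semidefinite feasibility \cite{TV08}.

\begin{corollary}\label{posslp}
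Let the exponents be written in unary. The truncated Stieltjes moment problem with gaps and rational data lies in $\mathrm P^{\mathrm{PosSLP}}$. If the numerators and denominators of the data are given by circuits, then it is equivalent to $\mathrm{PosSLP}$ under polynomial-time Turing reductions.
\end{corollary}

\begin{proof}
As in \cite{ABKM09}, we run the algorithm of Theorem \ref{main} on pairs of circuits representing numerators and denominators. Each operation adds a bounded number of gates, and each comparison needs a bounded number of oracle calls. A circuit of size $s$ computes an integer of $2^{O(s)}$ bits, so $\log L$ is polynomially bounded in both encodings. Conversely, an integer $z$ is positive if and only if $(\beta_0,\beta_1)=(1,z-1)$ has a representing measure on $[0,\infty)$.
\end{proof}

\begin{remark}\label{limits}
Three questions are not settled here.
\begin{enumerate}
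\item The Hamburger problem with arbitrary gaps and arbitrary odd moments is not covered. On $\RR$ the monomials $t^a$, $a\in A$, need not form a Chebyshev system, and then Lemma \ref{unique} and the positivity behind \eqref{two} fail. For the same reason Corollary \ref{curves} is restricted to the first quadrant.
\item Our bounds count exact operations, as do the usual bounds for Hankel criteria. The intermediate numbers may have exponentially many bits, so we do not claim that the problem lies in $\mathrm P$.
\item The bounds are polynomial in $D$. The constant in \eqref{two} does not depend on the exponents, which suggests that a bound polynomial in $n$ and $\log D$ may hold.
\end{enumerate}
\end{remark}

\end{document}
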